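\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oL}{\overline{L}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\Large\textbf{The optimal Hurst regularity of ergodic means of fractional SDEs,\\ with and without contractivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y^H$ solve an SDE with additive fractional noise of Hurst parameter $H$. For contractive drifts, Haress and Richard proved that the ergodic means of $|Y^H-Y^{H'}|^2$ are almost surely $O(|H-H'|^{1-\varepsilon})$, uniformly in time and in $H,H'$. We first obtain the optimal exponent $2$, and the exponent $q$ for means of order $q$, in any dimension and for a larger class of drifts. We then consider scalar drifts which are contractive only outside a compact set. There the optimal exponent is $\min(q,\alpha^*)$, where $\alpha^*$ is the critical moment order of the Lipschitz constant of the flow. This number is always positive, but it is arbitrarily small for deep double wells.

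The proofs use a stationary majorant of $\partial_HY^H$, monotone Gaussian shifts, and a second moment argument over the Hurst parameter.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60G22, 60H10, 37H15.

\section{Introduction}

Let $W$ be a two-sided Brownian motion in $\R^d$. The Mandelbrot--Van Ness formula
\[
B^H_t=\frac1{\Gamma(H+\frac12)}\int_\R\Big((t-s)_+^{H-\frac12}-(-s)_+^{H-\frac12}\Big)\dd W_s
\]
defines the fractional Brownian motions (fBm) of all Hurst parameters on one probability space. Fix $y_0\in\R^d$ and $\cH=[H_-,H_+]$ with $0<H_-<H_+<1$. We study the solutions of
\begin{equation}\label{eq:sde}
Y^H_t=y_0+\int_0^tb(Y^H_s)\dd s+B^H_t,\qquad H\in\cH,
\end{equation}
and, for $q\ge1$, the maximal ergodic means
\[
\cE_q(H,H')=\sup_{t\ge1}\frac1t\int_0^t|Y^H_s-Y^{H'}_s|^q\dd s .
\]

On bounded time intervals, $B^H$ is smooth in $H$ \cite{KN}, so that $Y^H$ is Lipschitz in $H$ by Gr\"onwall's lemma. The long time problem was addressed by Haress and Richard \cite[Theorems 4.3 and 4.6]{HR}. For $b$ Lipschitz and contractive, they proved that almost surely, for all $t\geq0$ and $H,H'\in\cH$,
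\begin{equation}\label{eq:HR}
|Y^H_t-Y^{H'}_t|\le\bC\,(1+t)^\varepsilon|H-H'|^{1-\varepsilon},\qquad \cE_2(H,H')\le\bC\,|H-H'|^{1-\varepsilon},
\end{equation}
together with an analogue for the Euler scheme \cite[Theorem 5.2]{HR}. The point is that one random variable $\bC$ serves for all times and parameters, which is what the estimation of $H$ in \cite{HRstat} requires. The bounds \eqref{eq:HR} are those reported in the survey \cite{KNP}, and we know of no later improvement. Lipschitz bounds that are uniform in time were known in $L^p(\Omega)$, for fixed $t,H,H'$ \cite[Theorem 4.3(ii)]{HR}.

\medskip
Our first result, Theorem \ref{th:lip}, replaces \eqref{eq:HR} by the optimal bounds
\begin{equation}\label{eq:opt}
|Y^H_t-Y^{H'}_t|\le\bC\sqrt{\log(2+t)}\,|H-H'|,\qquad \cE_q(H,H')\le\bC^q\,|H-H'|^q .
\end{equation}
The second one extends to drifts with flat or slightly repulsive regions, of the kind studied by Panloup and Richard \cite{PR} and by Li and Sieber \cite{LS}.

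Now \eqref{eq:sde} is ergodic as soon as $b$ is contractive outside a compact set \cite{Hairer}. One would therefore like to remove global contractivity altogether. Our main result, Theorem \ref{th:main}, shows that the Lipschitz bound is then false, and gives the correct exponent in dimension one. Let $L^H_{0,n}$ be the Lipschitz constant of the flow of \eqref{eq:sde} between times $0$ and $n$, and set
\begin{equation}\label{eq:alpha}
\alpha^*=\sup\Big\{\alpha\ge0:\ \sup_{H\in\cH}\,\sup_{n\in\mathbb N}\EE\,(L^H_{0,n})^\alpha<\infty\Big\}.
\end{equation}
This number involves only one Hurst parameter at a time. We prove that $\alpha^*\in(0,\infty]$ and that almost surely
\[
\sup\Big\{\beta:\ \sup_{H\ne H'}\frac{\cE_q(H,H')}{|H-H'|^\beta}<\infty\Big\}=\min(q,\alpha^*),\qquad
\limsup_{t\to\infty}\frac{\log\sup_H|\partial_HY^H_t|}{\log t}=\frac1{\alpha^*}.
\]
Thus H\"older regularity always survives. However, even the exponent $1-\varepsilon$ of \eqref{eq:HR} fails for deep double wells (Proposition \ref{prop:alpha}). We do not decide the borderline case $\beta=\alpha^*\le q$, nor the case of general drifts with strongly repulsive regions when $d\ge2$.

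\paragraph{Related methods.}
The comparison with the Ornstein--Uhlenbeck (OU) process is used in \cite{Hairer,HR}. Conditioning on the past of $W$ and pushing trajectories into the contractive region are ideas from \cite{Hairer,PR,LS}. The number $\alpha^*$ is an analogue of Kesten's exponent \cite{Kesten} and of the zero of a moment Lyapunov function \cite{BS}. Power laws caused by a parameter mismatch between synchronised systems are familiar in physics \cite{Nakao}. Synchronisation by fractional noise is proved in a weak sense in \cite{FGS} for $d=1$, and in \cite{BG} for large noise; we need a quantitative version, uniform in $H$. Finally, the proof of Lemma \ref{lem:stab} is a generalised coupling in the spirit of \cite{HMS}.

\paragraph{Organisation of the paper.}
Section \ref{sec:tools} collects bounds on the flow and on Gaussian shifts. Section \ref{sec:lip} treats the Lipschitz regime in $\R^d$, and Section \ref{sec:main} the exact exponent in $\R$. Appendix \ref{app} concerns the fractional OU field.

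\paragraph{Notations.}
The letters $c,C$ stand for positive constants whose values may vary. They never depend on time, on $H\in\cH$, or on the level $x$ of Section \ref{sec:main}. The indices $i,j,k,m,n$ are integers. The $\sigma$-field generated by the increments of $W$ before time $t$ is $\cF_t$. Stationarity refers to time shifts of these increments.

\section{Bounds on the flow and on Gaussian shifts}\label{sec:tools}

Throughout the paper, $b\in\mathcal C^1(\R^d;\R^d)$ and there are $K,\kappa>0$ and $R\ge0$ such that
\begin{equation}\label{eq:A}
\|\nabla b\|\le K,\qquad \langle\nabla b(y)e,e\rangle\le-\kappa\quad\text{for }|y|\ge R,\ |e|=1 .
\end{equation}
The assumption of \cite{HR} is the case $R=0$. We put $\lambda=\sup_{y\in\R^d,|e|=1}\langle\nabla b(y)e,e\rangle_+$.

\subsection{The flow and its derivative in $H$}

Let $U^H_t=\int_{-\infty}^te^{-(t-s)}\dd B^H_s$, so that $\mathrm dB^H=\mathrm dU^H+U^H\mathrm dt$. Define
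\[
G_k=1+\sup_{t\in[k,k+1],\,H\in\cH}\big(|U^H_t|+|\partial_HU^H_t|\big),\qquad Z_m=\sum_{k\le m}e^{-\kappa(m-k)/2}G_k .
\]
By Lemma \ref{lem:OU}, these stationary sequences are well defined and have Gaussian tails. The increments of $B^H-B^{H'}$ within $[k,k+1]$ are bounded by $3G_k|H-H'|$.

We say that $f$ is \emph{driven by} a continuous path $w$ if $\mathrm df=b(f)\mathrm dt+\mathrm dw$. Let $f,\tilde f$ be driven by $w,\tilde w$, and let $u$ solve $\mathrm du=-u\dd t+\mathrm d(w-\tilde w)$. Then $z=f-\tilde f-u$ satisfies $|z'-b(\tilde f+z)+b(\tilde f)|\le(K+1)|u|$. Moreover \eqref{eq:A} gives $\langle b(y+z)-b(y),z\rangle\le-\kappa|z|^2+2R(K+\kappa)|z|$. Hence for $t\ge s$, with $C=C(K,\kappa)$,
\begin{equation}\label{eq:comp}
|f_t-\tilde f_t-u_t|\le e^{-\kappa(t-s)}|f_s-\tilde f_s-u_s|+C\int_s^te^{-\kappa(t-r)}(R+|u_r|)\dd r .
\end{equation}
In particular, if $\mathrm d(w-\tilde w)=h\dd t$, then
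\begin{equation}\label{eq:comp2}
|f_t-\tilde f_t|\le e^{-\kappa(t-s)}|f_s-\tilde f_s|+C(1+\|h\|_\infty).
\end{equation}

Denote by $\phi^H_{s,t}$ the flow of \eqref{eq:sde}, and set
\[
L^H_{s,t}=\sup_y\|\nabla\phi^H_{s,t}(y)\|,\qquad \oL_{s,t}=\sup_{H\in\cH}L^H_{s,t}\le e^{\lambda(t-s)}.
\]
Let $Y^{H,n}_t=\phi^H_{n,t}(y_0)$ be the solution started at time $n$, and let $J^{H,n}_{s,t}=\nabla\phi^H_{s,t}(Y^{H,n}_s)$. We omit $n$ when $n=0$. Taking $\tilde f=0$ and $u=U^H+b(0)$ in \eqref{eq:comp}, we get
\begin{equation}\label{eq:size}
|Y^{H,n}_t|\le CZ_m\qquad(n\le m,\ t\in[m,m+1]).
\end{equation}
Differentiating the ordinary differential equation solved by $Y^{H,n}-U^H$ gives
\[
\partial_HY^{H,n}_t=\partial_HU^H_t-J^{H,n}_{n,t}\partial_HU^H_n+\int_n^tJ^{H,n}_{s,t}\big(I+\nabla b(Y^{H,n}_s)\big)\partial_HU^H_s\dd s .
\]
Over a unit of time, $J$ and its inverse are bounded by $e^K$. Therefore
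\begin{equation}\label{eq:D}
|\partial_HY^{H,n}_t|\le C\sum_{k=n}^m\|J^{H,n}_{k,m}\|\,G_k\qquad(n\le m,\ t\in[m,m+1]).
\end{equation}
All our upper bounds go through the stationary sequence
\begin{equation}\label{eq:S}
S_m=\sup_{n\le m}\ \sup_{t\in[m,m+1],\,H\in\cH}|\partial_HY^{H,n}_t|\ \le\ C\sum_{k\le m}\oL_{k,m}G_k .
\end{equation}
For a nonnegative stationary sequence $X$, put $X^*=\sup_{n\geq1}\frac1n\sum_{m=0}^{n-1}X_m$. The maximal ergodic theorem \cite{Krengel} states that $X^*<\infty$ a.s.\ if $\EE X_0<\infty$, and that $\|X^*\|_p\le\frac p{p-1}\|X_0\|_p$ for $p>1$. By the mean value inequality,
\begin{equation}\label{eq:max}
\cE_q(H,H')\le2\,(S^q)^*\,|H-H'|^q\qquad\text{for all }H,H'\in\cH .
\end{equation}

\subsection{Gaussian shifts}

Here $W$ is scalar; if $d>1$, we act on its first component. For $\theta>-1$ and $f$ smooth and vanishing near $-\infty$, let $I^\theta f(t)=\Gamma(1+\theta)^{-1}\int_{-\infty}^t(t-s)^\theta f'(s)\dd s$ be the Riemann--Liouville operator. Recall that $I^\theta I^{\theta'}=I^{\theta+\theta'}$. Fix $g\in\mathcal C^\infty(\R)$, positive on $(0,1)$, zero elsewhere, with integral $1$, and write $g_k=g(\cdot-k)$. Then
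\begin{equation}\label{eq:Ig}
I^\theta g(t)=\frac{\theta}{\Gamma(1+\theta)}\int_0^1(t-s)^{\theta-1}g(s)\dd s\qquad(t>1).
\end{equation}
The function $v_k=I^{1/2-H}g_k$ vanishes before time $k$ and satisfies $|v_k(t)|\le C(1+t-k)^{-H-1/2}$. In $L^2(\R)$ it is nonzero and continuous in $H$. Hence
\begin{equation}\label{eq:v}
c\le\|v_k\|_2\le C,\qquad|\langle v_j,v_k\rangle|\le C(1+|j-k|)^{-H_-}.
\end{equation}
Adding $zv_k\dd t$ to $\mathrm dW$ adds $zI^{H'-H}g_k\dd t$ to $\mathrm dB^{H'}$. In particular it adds $zg_k\dd t$ to $\mathrm dB^H$.

Let $\zeta=\|v_k\|_2^{-2}\int v_k\dd W$ and $\mathrm dW^\perp=\mathrm dW-\zeta v_k\dd t$. The centred Gaussian variable $\zeta$ has variance in $[c,C]$ and is independent of $W^\perp$. To \emph{vary the coordinate $(H,k)$} means to condition on $W^\perp$ and to regard all quantities as functions of the value $z$ of $\zeta$. This fixes $\cF_k$, as well as the increments of $B^H$ after time $k+1$.

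If $F\in\mathcal C^1(\R)$ is monotone, then
\begin{equation}\label{eq:mono}
\EE|F'(\zeta)|\le C\,\EE|F(\zeta+1)-F(\zeta-1)| .
\end{equation}
Indeed, the last expectation equals $\int|F'(z)|\,\PP(|\zeta-z|\le1)\dd z$, and $\PP(|\zeta-z|\le1)$ is at least $c$ times the density of $\zeta$ at $z$.

\subsection{Uniformity in the Hurst parameter}

\begin{lemma}\label{lem:unif}
Let $T_0\geq1$ be an integer, and let $F$ be a bounded Lipschitz function on $\mathcal C([0,T_0];\R^d)$. Put $F^H_k=F(B^H_{kT_0+\cdot}-B^H_{kT_0})$. If $\EE[F^H_0|\cF_0]\le-2a<0$ for each $H\in\cH$, then
\[
\PP\Big(\sup_{H\in\cH}\sum_{k=0}^{n-1}F^H_k>-an\Big)\le Ce^{-cn}.
\]
The constants depend on $F$ only through $a$, its bound and its Lipschitz constant.
\end{lemma}

\begin{proof}
By stationarity and the Azuma--Hoeffding inequality, the sum is at most $-3an/2$ at all points of a grid of mesh $1/n$ in $\cH$, except with probability $Cne^{-cn}$. Moving $H$ by $1/n$ changes the sum by at most $C\max_{0\le k<nT_0}G_k$. This exceeds $an/2$ with probability at most $Cne^{-cn^2}$.
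\end{proof}

\section{Lipschitz regularity in any dimension}\label{sec:lip}

\subsection{Statement of the result}

The Euler scheme with step $\gamma$ is given by $M^H_0=y_0$ and $M^H_{i+1}=M^H_i+\gamma b(M^H_i)+B^H_{(i+1)\gamma}-B^H_{i\gamma}$.

\begin{theorem}\label{th:lip}
Assume \eqref{eq:A} and let $q\ge1$.
\begin{enumerate}[(i)]
\item If $R=0$, there is a random variable $\bC$ with $\EE e^{c\bC^2}<\infty$ such that almost surely, \eqref{eq:opt} holds for all $t\ge0$ and $H,H'\in\cH$. With the same $\bC$, for all $N\ge1$ and $0<\gamma\le\min(1,\kappa/K^2)$,
\[
\frac1N\sum_{i=1}^N|M^H_i-M^{H'}_i|^q\le\bC^q|H-H'|^q .
\]
\item For general $R$, there is $c_0=c_0(d,K,\kappa,R,\cH)>0$ such that if $\lambda q<c_0$, the second bound in \eqref{eq:opt} holds with $\bC<\infty$ a.s. If $\lambda=0$, then $\bC$ has moments of all orders.
\item For general $R$ and any $H\ne H'$ in $\cH$, almost surely,
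\[
\cE_q(H,H')\ge c|H-H'|^q,\qquad\limsup_{t\to\infty}\frac{|Y^H_t-Y^{H'}_t|}{\sqrt{\log t}}\ge c|H-H'| .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:lip}}

\paragraph{Proof of (i).}
Here $\oL_{k,m}\le e^{-\kappa(m-k)}$, so $S_m\le CZ_m$. By a union bound, $\sup_{m\geq0}Z_m/\sqrt{\log(2+m)}$ has Gaussian tails. So does $((Z^q)^*)^{1/q}$, since its $L^p$ norm is at most $2\|Z_0\|_p\le C\sqrt p$ for $p\ge2q$. With \eqref{eq:max}, this proves \eqref{eq:opt}.

For the Euler scheme, $z_i=\partial_HM^H_i-\partial_HU^H_{i\gamma}$ satisfies
\[
z_{i+1}=\big(I+\gamma\nabla b(M^H_i)\big)z_i+\gamma\nabla b(M^H_i)\,\partial_HU^H_{i\gamma}+\int_{i\gamma}^{(i+1)\gamma}\partial_HU^H_s\dd s .
\]
Since $\|I+\gamma\nabla b\|^2\le1-2\kappa\gamma+K^2\gamma^2\le e^{-\kappa\gamma}$, we get $|\partial_HM^H_i|\le CZ_{\lfloor i\gamma\rfloor}$, with $C$ independent of $\gamma$. For $1\le i\le N$, each value of $\lfloor i\gamma\rfloor$ is taken at most $\min(N,2/\gamma)$ times. Hence the discrete mean is at most $C(Z^q)^*|H-H'|^q$.

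\paragraph{Proof of (ii).}
Let $\chi(y)=\min(1,(|y|-R)_+)$ and $F(w)=-\inf_f\int_0^1\chi(f_s)\dd s$, where the infimum is over all $f$ driven by $w$. Then $-1\le F\le0$, and $F$ is Lipschitz by Gr\"onwall's lemma. Since $\langle\nabla b(y)e,e\rangle\le\lambda-\kappa\chi(y)$ for $|e|=1$, we have $\log L^H_{0,n}\le\lambda n+\kappa\sum_{k=0}^{n-1}F^H_k$.

Vary the coordinate $(H,0)$. We claim that the set $\{z:F^H_0>-1/4\}$ has diameter at most $C(d,K,R)$. If $z\neq\tilde z$ belong to it, there are corresponding solutions $f,\tilde f$ which each spend time at least $3/4$ in the ball of radius $R+1$. Let $e_1$ be the first basis vector. The function $h=(f-\tilde f)/(z-\tilde z)$ satisfies
\[
|h'-ge_1|\le K|h|\ \text{ on }[0,1],\qquad |h|\le\frac{2(R+1)}{|z-\tilde z|}\ \text{ on a set of measure at least }\tfrac12 .
\]
If $|z-\tilde z|$ could be arbitrarily large, Gr\"onwall's lemma and the Arzel\`a--Ascoli theorem would give a Lipschitz limit $h$ that satisfies the first inequality a.e.\ and vanishes on a set of measure at least $1/2$. But $h'=0$ a.e.\ on $\{h=0\}$, while $g>0$ on $(0,1)$. This proves the claim.

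It follows that $\EE[F^H_0|\cF_0]\le-c$. Lemma \ref{lem:unif} then gives $\PP(\oL_{0,n}>e^{(\lambda-c_0)n})\le Ce^{-c_0n}$, with $c_0$ independent of $\lambda$. Therefore
\begin{equation}\label{eq:small}
\EE\,\oL_{0,n}^{\,p}\le e^{(\lambda-c_0)pn}+Ce^{(\lambda p-c_0)n}.
\end{equation}
This decays exponentially whenever $p\ge1$ and $\lambda p<c_0$. By \eqref{eq:S} and the inequalities of Minkowski and H\"older, $S_0\in L^p$ for all such $p$. We conclude by \eqref{eq:max}.

\paragraph{Proof of (iii).}
Let $\Delta=Y^H-Y^{H'}$, and let $\xi_s$ be the first component of the increment of $B^H-B^{H'}$ over $[s,s+1]$. By \eqref{eq:sde},
\[
|\xi_s|\le|\Delta_s|+|\Delta_{s+1}|+K\int_s^{s+1}|\Delta_r|\dd r .
\]
The process $\xi$ is a Gaussian moving average. So it is ergodic and its covariance tends to $0$. Its variance $\sigma^2$ is at least $c|H-H'|^2$ by Lemma \ref{lem:OU}. The first bound follows from Birkhoff's theorem. The second follows from Pickands' theorem \cite{Pickands}: a centred stationary Gaussian sequence with variance $\sigma^2$ and covariance tending to $0$ satisfies $\max_{1\le k\le n}\xi_k\sim\sigma\sqrt{2\log n}$ a.s. \qed

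\section{The exact exponent for scalar equations}\label{sec:main}

\subsection{Statement of the results}

In this section $d=1$, \eqref{eq:A} holds and $b'$ is Lipschitz. There is no restriction on $R$ or $\lambda$. Recall $\alpha^*$ from \eqref{eq:alpha}, and let
\[
\bC_{q,\beta}=\sup_{H\ne H'\in\cH}\frac{\cE_q(H,H')}{|H-H'|^\beta}.
\]

\begin{theorem}\label{th:main}
We have $\alpha^*>0$. For $q\ge1$ and $\beta>0$, the following holds almost surely.
\begin{enumerate}[(i)]
\item If $\beta\le q$ and $\beta<\alpha^*$, then $\bC_{q,\beta}<\infty$.
\item If $\beta>q$ or $\beta>\alpha^*$, then $\bC_{q,\beta}=\infty$.
\item $\displaystyle\limsup_{t\to\infty}\frac{\log\sup_{H\in\cH}|\partial_HY^H_t|}{\log t}=\frac1{\alpha^*}$, where $1/\infty=0$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:alpha}
\begin{enumerate}[(i)]
\item If $\lambda<c_0$, then $\alpha^*\ge c_0/\lambda$. In particular $\alpha^*=\infty$ if $b$ is nonincreasing.
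\item If $b'(a)>0$ for some $a$, and either $b(a)=0$ or $H_+\ge\frac12$, then $\alpha^*<\infty$.
\item If $b'(a)>0$ and $b(a)=0$, the drift $y\mapsto Ab(y/A)$ has $\alpha^*\le Ce^{-cA^2}$ for large $A$.
\end{enumerate}
\end{proposition}

\begin{remark}
When $H_+\ge\frac12$, the Lipschitz bound $\bC_{q,q}<\infty$ thus holds for every $q$ if and only if $b$ is nonincreasing. For the double well $b(y)=-y+2A\tanh(y/A)$ with $A$ large, both bounds in \eqref{eq:HR} fail for small $\varepsilon$. Adding OU coordinates shows that in every dimension, no positive exponent is valid for the whole class \eqref{eq:A}.
\end{remark}

The proofs use repeatedly that the flow is increasing and that $J^{H,n}_{s,t}=\exp\int_s^tb'(Y^{H,n}_r)\dd r$.

\subsection{Contraction of the flow}

\begin{proposition}\label{prop:contr}
There is $c_1>0$ such that $\PP(\oL_{0,n}>e^{-c_1n})\le Ce^{-c_1n}$ for all $n\geq 0$.
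\end{proposition}

Since $\oL_{0,n}\le e^{Kn}$, this implies $\alpha^*\ge c_1/K>0$.

\begin{proof}
We drop $H$ from the notation in Steps 1 and 2.

\emph{Step 1: One trajectory.}
For $t\ge0$ write $B_t=w_t+\tilde B_t$, where $w$ is $\cF_0$-measurable and $\tilde B_t=\Gamma(H+\frac12)^{-1}\int_0^t(t-s)^{H-1/2}\dd W_s$. We condition on $\cF_0$, and treat $w$ and the initial point $y$ as deterministic. No constant below depends on them.

Let $\Phi(h)$ be the value at time $n\geq2$ of the solution driven by $w+\tilde B+\int_0^\cdot h$. Compare it, by \eqref{eq:comp}, with the deterministic solution driven by $w+\int_0^\cdot h$. We may take $u_t=U_t-\EE[U_t|\cF_0]$, which has bounded variance. Hence $\operatorname{Var}\Phi(h)\le C$.

By \eqref{eq:comp2}, the solutions with $h=g_0$ and $h=-g_0$ stay within a distance $C_0$ of each other. Add the drift $Mg_k$ to the second one, where $M=C_0e^{2K}$ and $1\le k<n$. At time $k+1$ it then exceeds the first one by at least $Me^{-K}-C_0e^K=0$, and this order is preserved afterwards. Thus
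\[
\Phi(g_0)\le\Phi(-g_0+Mg_k)\qquad(1\le k<n).
\]
Let $\Lambda$ be the average over these $k$ of $\exp(M\int v_k\dd W-\frac12M^2\|v_k\|_2^2)$. The Cameron--Martin theorem gives $\EE\Phi(g_0)\le\EE[\Phi(-g_0)\Lambda]$. Since $\EE\Lambda=1$, the Cauchy--Schwarz inequality yields
\[
\EE[\Phi(g_0)-\Phi(-g_0)]\le C\sqrt{\operatorname{Var}\Lambda},\qquad
\operatorname{Var}\Lambda=\frac1{(n-1)^2}\sum_{j,k=1}^{n-1}\big(e^{M^2\langle v_j,v_k\rangle}-1\big).
\]
By \eqref{eq:v}, this tends to $0$ as $n\to\infty$, uniformly in $H$.

Now vary the coordinate $(H,0)$. We have $\partial_z\phi_{0,n}(y)=\int_0^1\phi'_{s,n}(\phi_{0,s}(y))g(s)\dd s\ge e^{-K}\phi'_{0,n}(y)$. So by \eqref{eq:mono} there is $n_0$ such that $\EE[\phi'_{0,n_0}(y)|\cF_0]\le\frac12$ for every $\cF_0$-measurable $y$. By stationarity and the chain rule, there is $c_2>0$ with
\begin{equation}\label{eq:first}
\EE[\phi'_{k,t}(y)\,|\,\cF_k]\le Ce^{-2c_2(t-k)}\qquad(t\ge k,\ y\in\R).
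\end{equation}

\emph{Step 2: All trajectories.}
Let $\varepsilon_0=\kappa/(2K+2\kappa)$. Let $V_k$ be the set of $y$ such that the trajectory passing through $y$ at time $k$ spends time at least $\varepsilon_0$ in $[-R,R]$ during $[k-1,k]$. Let $\mathcal I_k$ be the $\cF_k$-measurable set of $m\in\Z$ such that $[m,m+1]$ meets $V_k$.

If $m\in\mathcal I_k$, every trajectory ending in $[m,m+1]$ spends time at least $\varepsilon_0$ in $[-R-e^K,R+e^K]$. On the other hand, the endpoints of the trajectories that lie in this interval at a given time form a set of length at most $2e^K(R+e^K)$. By Fubini's theorem, $\#\mathcal I_k\le C$.

For an integer $T\geq1$, put
\[
\Delta_{k,m}(t)=\phi_{k,t}(m+1)-\phi_{k,t}(m),\qquad\Sigma=3+\sum_{k=1}^T\sum_{m\in\mathcal I_k}\sup_{t\ge k}e^{c_2(t-k)}\Delta_{k,m}(t).
\]
Bounding each supremum by $C$ times a sum over integer times, we get $\EE[\Sigma|\cF_0]\le CT$ from \eqref{eq:first}. Let $1\le k\le T$ and $m\in\mathcal I_k$. At some point of $[m,m+1]$, the function $\phi'_{k,T}$ equals $\Delta_{k,m}(T)$. Since $b'$ is bounded and Lipschitz, the oscillation of $\log\phi'_{k,T}$ on this interval is at most $C\int_k^T\min(1,\Delta_{k,m}(t))\dd t\le C\log\Sigma$. Hence
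\[
\log\phi'_{k,T}(y)\le-c_2(T-k)+C\log\Sigma\qquad(y\in V_k).
\]
Take any trajectory $f$. If $f_j\notin V_j$, then $\int_{j-1}^jb'(f_s)\dd s\le K\varepsilon_0-\kappa(1-\varepsilon_0)=-\kappa/2$. Splitting at the first $k\geq1$ with $f_k\in V_k$, if there is one, we obtain $\log L_{0,T}\le-cT+C\log\Sigma$. By Jensen's inequality there is $T_0$ such that $\EE[\log L_{0,T_0}|\cF_0]\le-1$.

\emph{Step 3: All Hurst parameters.}
As a function of the driving path, $\log L_{0,T_0}=\sup_f\int_0^{T_0}b'(f_s)\dd s$ is bounded and Lipschitz. Since $L^H$ is submultiplicative, Lemma \ref{lem:unif} completes the proof.
\end{proof}

From now on $x$ is a large real number and $\ell=\lceil\log^2x\rceil$. An event is \emph{negligible} if its probability is $O(x^{-p})$ for every $p$, uniformly in the times and Hurst parameters involved. A union of polynomially many negligible events is negligible. By Proposition \ref{prop:contr}, the complement of
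\[
\Omega_m=\big\{G_{m-k}\le\ell+k\ \text{ for all }k\ge0,\quad\oL_{m-k,m}\le e^{-c_1k}\ \text{ for all }k\ge\ell\big\}
\]
is negligible. On $\Omega_m$ we have $Z_m\le C\ell$. Therefore, by \eqref{eq:size}, on $\Omega_m\cap\Omega_{m'}$,
\begin{equation}\label{eq:sync}
\sup_{H\in\cH}|Y^{H,n}_t-Y^{H,m}_t|\le C\ell e^{-c_1\ell}\qquad(n\le m\le m'-\ell,\ t\in[m',m'+1]).
\end{equation}

\subsection{Proof of the upper bounds in Theorem \ref{th:main}}

Taking a supremum over $H$ will cost one moment. The next lemma recovers this moment, by following a given solution rather than the worst trajectory.

\begin{lemma}\label{lem:gain}
If $0<\alpha<\alpha^*$, then $\EE(J^{H,n}_{j,k})^{1+\alpha}\le C$ for all $n\le j\le k$ and $H\in\cH$.
\end{lemma}

\begin{proof}
We may assume $j<k$. Vary the coordinate $(H,j)$. The function $F(z)=Y^{H,n}_k$ satisfies $F'\ge e^{-K}J^{H,n}_{j,k}$, and $F(z+1)-F(z-1)\le C$ by \eqref{eq:comp2}. So \eqref{eq:mono} gives $\EE[J^{H,n}_{j,k}|W^\perp]\le C$. Moreover $J^{H,n}_{j,k}\le e^KL^H_{j+1,k}$, and the right-hand side is a function of $W^\perp$. Hence $\EE(J^{H,n}_{j,k})^{1+\alpha}\le C\,\EE(L^H_{j+1,k})^\alpha\le C$.
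\end{proof}

\begin{proposition}\label{prop:S}
If $0<\alpha<\alpha^*$, then $\EE S_0^\alpha<\infty$.
\end{proposition}

\begin{proof}
We work on $\bigcap_{-2\ell\le m\le0}\Omega_m$. For $-2\ell\le n\le0$, let $Q_n(H)=\max_{n\le j\le k\le0}J^{H,n}_{j,k}\ge1$. By \eqref{eq:D},
\begin{equation}\label{eq:DQ}
|\partial_HY^{H,n}_t|\le C\ell^2Q_n(H)\qquad(n\le t\le1).
\end{equation}
Now let $n<-2\ell$ and take $m=0$ in \eqref{eq:D}. The terms with $k<-\ell$ add up to at most $C$. For $-\ell\le k\le0$, \eqref{eq:sync} gives $J^{H,n}_{k,0}\le2J^{H,-2\ell}_{k,0}$. Consequently
\[
S_0\le C\ell^2\max_{-2\ell\le n\le0}\,\sup_{H\in\cH}Q_n(H).
\]

Since $b'$ is Lipschitz, $\log Q_n$ is Lipschitz in $H$, and \eqref{eq:DQ} gives $|(\log Q_n)'|\le C\ell^3Q_n$ a.e. In other words, $1/Q_n$ is $C\ell^3$-Lipschitz. If $\sup_HQ_n>x$, it follows that $Q_n>x/2$ on a subinterval of $\cH$ of length $c/(\ell^3x)$, and so $\int_\cH Q_n^{1+\alpha}\dd H\ge c\ell^{-3}x^\alpha$. By Lemma \ref{lem:gain}, this integral has expectation at most $C\ell^2$. Markov's inequality and a union bound over $n$ yield
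\[
\PP(S_0>C\ell^2x)\le C\ell^6x^{-\alpha}.
\]
This holds for every $\alpha<\alpha^*$, and the result follows.
\end{proof}

Let $\beta\le q$ and $\beta<\alpha^*$. For $t\in[m,m+1]$, \eqref{eq:size} gives
\[
|Y^H_t-Y^{H'}_t|^q\le C|H-H'|^\beta S_m^\beta Z_m^{q-\beta}.
\]
The stationary sequence $S^\beta Z^{q-\beta}$ is integrable, by Proposition \ref{prop:S} and H\"older's inequality. The maximal ergodic theorem proves (i). Also, for $0<\alpha<\alpha^*$, the Borel--Cantelli lemma gives $S_m\le m^{1/\alpha}$ for all large $m$. This is the upper bound in (iii).

\subsection{Proof of the lower bounds in Theorem \ref{th:main}}

Theorem \ref{th:lip}(iii) settles the case $\beta>q$, and also the lower bound in (iii) when $\alpha^*=\infty$. So we assume $\alpha^*<\infty$, and fix $\alpha>\alpha^*$ and $\varepsilon\in(0,1)$. Set
\[
T=2\ell,\qquad N=\lceil x^\varepsilon\rceil,\qquad Q(f)=\max_{\ell\le j\le k\le T}\exp\int_j^kb'(f_s)\dd s,\qquad A_H=\{Q(Y^H)>x\}.
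\]
We show that $A_H$ has probability at least of order $x^{-1-\alpha}$, first for one value of $H$ and then for all nearby values. Next we show that these events are nearly disjoint when $H$ runs over a grid of mesh $1/x$. Their union then has probability roughly $x^{-\alpha}$ or more.

\begin{lemma}\label{lem:one}
There are arbitrarily large $x$ for which some $H_0\in\cH$ satisfies $\PP(Q(Y^{H_0})>2x)\ge x^{-1-\alpha}$.
\end{lemma}

\begin{proof}
Choose $\alpha'>\alpha^*$ and $\eta\in(0,1)$ with $(1+\eta)^2\alpha'<\alpha$. For arbitrarily large $x$ there are $H_0$ and $n$ such that
\begin{equation}\label{eq:tail}
\PP\big(L^{H_0}_{\ell,\ell+n}>x^{1+\eta}\big)\ge x^{-(1+\eta)\alpha'}.
\end{equation}
Otherwise, by stationarity, the moments in \eqref{eq:alpha} would be bounded at all orders below $\alpha'$. Proposition \ref{prop:contr} forces $n\le\ell$. We now drop $H_0$ from the notation.

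\emph{Step 1: An expanding trajectory close to $Y$.}
Suppose that the event in \eqref{eq:tail} and $\bigcap_{0\le m\le T}\Omega_m$ occur. Some trajectory $f$ satisfies $\int_\ell^{\ell+n}b'(f_s)\dd s>(1+\eta)\log x$. It must visit $[-R,R]$. Let $\tau\geq\ell$ be its first visit. Starting the integral at $\tau$ does not decrease it, and $|f_\tau-Y_\tau|\le C\ell$ by \eqref{eq:size}.

At time $j=\lceil\tau+\kappa^{-1}\log\ell\rceil$, \eqref{eq:comp2} gives $|f_j-Y_j|\le C_1$ for a constant $C_1$. We have $j<\ell+n$, because $\ell+n-\tau\ge K^{-1}\log x$. Moreover
\[
\int_j^{\ell+n}b'(f_s)\dd s\ge(1+\eta)\log x-C\log\ell>\log(4x).
\]
Hence there is a deterministic $j\in[\ell,T]$ such that, with $\Pi(y)=\max_{j\le k\le T}\phi'_{j,k}(y)$, the event
\[
E=\big\{\Pi(y)>4x\text{ for some $y$ with }|y-Y_j|\le C_1\big\}
\]
has probability at least $x^{-(1+\eta)\alpha'}/(4\ell)$.

\emph{Step 2: Reaching this trajectory.}
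Since $|(\log\Pi)'|\le CT\,\Pi$ a.e., the function $1/\Pi$ is $CT$-Lipschitz. Vary the coordinate $(H_0,j-1)$. This leaves $\Pi$ unchanged, and $\partial_zY_j\in[e^{-K},e^K]$. So if $E$ occurs at $z_0$, then $Q(Y)\ge\Pi(Y_j)>2x$ for all $z$ in an interval of length $c/(Tx)$, which lies within distance $C$ of $z_0$.

Let $r$ be the infimum of such $|z_0|$, and let $\sigma^2=\operatorname{Var}\zeta$. Then $\PP(E|W^\perp)\le2e^{-r^2/2\sigma^2}$, while
\[
\PP(Q(Y)>2x\,|\,W^\perp)\ge\frac c{Tx}\,e^{-(r+C)^2/2\sigma^2}\ge\frac{c_\eta}{Tx}\,\PP(E|W^\perp)^{1+\eta}.
\]
By Jensen's inequality, $\PP(Q(Y)>2x)\ge c_\eta T^{-3}x^{-1-(1+\eta)^2\alpha'}$. This exceeds $x^{-1-\alpha}$ for large $x$.
\end{proof}

In the rest of this subsection, $x$ and $H_0$ are as in Lemma \ref{lem:one}.

\begin{lemma}\label{lem:stab}
If $H\in\cH$ and $|H-H_0|\le1/N$, then $\PP(A_H|\cF_{-N})\ge\frac14x^{-1-\alpha}$ outside a negligible event.
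\end{lemma}

\begin{proof}
Let $\widehat W$ have the same increments as $W$ after time $-N$, and independent ones before. We add the latter to the filtration. Let $\widehat B$ and $\widehat Y$ be the fBm and the solution built from $\widehat W$ with parameter $H_0$. Then $\widehat Y$ has the law of $Y^{H_0}$ and is independent of the original $\sigma$-field $\cF_{-N}$.

On $[0,T]$ we have $|B^H-B^{H_0}|\le3N^{-1}\sum_{0\le k<T}G_k$. The time derivative of $B^{H_0}-\widehat B$ is a bounded multiple of $\int_{-\infty}^{-N}(t-s)^{H_0-3/2}\dd(W-\widehat W)_s$, whose variance is at most $CN^{2H_+-2}$. So $\sup_{[0,T]}|B^H-\widehat B|$ has $L^p$ norm at most $C_pTN^{H_+-1}$, for every $p$. With $\rho=N^{-(1-H_+)/2}$, the event
\[
\mathcal N_1=\Big\{\sup_{[0,T]}|B^H-\widehat B|>\rho\Big\}
\]
is therefore negligible.

We now make the solution follow $\widehat Y$ by a small feedback. Fix $\tau>0$ with $1/\tau\in\mathbb N$ and $K\tau\le1/8$. Let $\widetilde Y$ start at $y_0$ and be driven by $B^H+\int_0^\cdot u$, where, with $e=\widetilde Y-\widehat Y$,
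\[
u_t=-\tau^{-1}g(t/\tau-i)\,e_{i\tau}\one_{\{|e_{i\tau}|\le4\rho\}}\qquad(t\in[i\tau,(i+1)\tau],\ i\ge0),
\]
and $u_t=0$ for $t\le0$. The process $u$ is smooth and adapted, and $|u'|\le C\rho$.

Suppose that $\mathcal N_1$ fails, that $i\tau<T$ and that $|e_{i\tau}|\le4\rho$. The supremum $\bar e$ of $|e|$ over $[i\tau,(i+1)\tau]$ satisfies $\bar e\le4\rho+2\rho+\bar e/8$, so $\bar e\le7\rho$. As the feedback integrates to $-e_{i\tau}$, we get $|e_{(i+1)\tau}|\le2\rho+\bar e/8\le4\rho$. By induction $|e|\le7\rho$ on $[0,T]$. Hence $Q(\widetilde Y)\ge e^{-CT\rho}Q(\widehat Y)\ge Q(\widehat Y)/2$ outside $\mathcal N_1$.

The process $v=I^{1/2-H}u$ is adapted, and $\int_0^Tv^2\le CT^4\rho^2$. On $[0,T]$, $\widetilde Y$ is the solution with parameter $H$ built from $\mathrm dW+v\dd t$. Let $\Lambda=\exp(-\int_0^Tv\dd W-\frac12\int_0^Tv^2)$. The event $\mathcal N_2=\{\Lambda<1/2\}$ is negligible, by the exponential martingale inequality. Girsanov's theorem gives
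\[
\PP(A_H|\cF_{-N})=\EE\big[\Lambda\one_{\{Q(\widetilde Y)>x\}}\big|\cF_{-N}\big]\ge\tfrac12\Big(x^{-1-\alpha}-\PP(\mathcal N_1\cup\mathcal N_2|\cF_{-N})\Big).
\]
By Markov's inequality, the event on which the last conditional probability exceeds $\frac12x^{-1-\alpha}$ is negligible.
\end{proof}

The next lemma rests on a property of the Mandelbrot--Van Ness coupling. One can modify the past of $W$ so that $B^H$ is unchanged on $\R_+$, while $B^{H'}$ receives a drift of constant sign.

\begin{lemma}\label{lem:trans}
Let $H\ne H'$ in $\cH$, and let $W^\perp$ correspond to the coordinate $(H,-2)$. Then $\sigma(W^\perp)$ contains $A_H$ and $\cF_{-N}$, and
\[
\PP(A_{H'}|W^\perp)\le\frac{CT^3}{x|H-H'|}.
\]
If $H'=H+1/x$, then on $A_H$,
\[
\PP\Big(\sup_{[\ell,T]}|Y^{H'}-Y^H|\le T^{-3}\,\Big|\,W^\perp\Big)\le\frac CT .
\]
\end{lemma}

\begin{proof}
Varying this coordinate fixes $Y^H$ and $\cF_{-N}$. It adds $z\psi\dd t$ to $\mathrm dB^{H'}$, where $\psi=I^{H'-H}g_{-2}$. By \eqref{eq:Ig}, $\psi$ has constant sign on $[0,T]$, and $cT^{-2}|H-H'|\le|\psi|\le C$ there. Thus each $Y^{H'}_t$ is monotone in $z$, and for $\ell\le j\le k\le T$,
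\begin{equation}\label{eq:trans}
|\partial_zY^{H'}_k|=\int_0^kJ^{H'}_{s,k}|\psi(s)|\dd s\ge cT^{-2}|H-H'|\,J^{H'}_{j,k}.
\end{equation}
By \eqref{eq:comp2} and \eqref{eq:mono}, the left-hand side has conditional expectation at most $C$. Taking the maximum over $j$ and summing over $k$ gives $\EE[Q(Y^{H'})|W^\perp]\le CT^3/|H-H'|$. The first bound follows.

For the second bound, choose $\ell\le j\le k\le T$ with $J^H_{j,k}>x$. By monotonicity, the values of $z$ for which $\sup_{[\ell,T]}|Y^{H'}-Y^H|\le T^{-3}$ form an interval. On it, $J^{H'}_{j,k}\ge e^{-C/T^2}x\geq x/2$, so \eqref{eq:trans} gives $|\partial_zY^{H'}_k|\ge cT^{-2}$. But $Y^{H'}_k$ varies by at most $2T^{-3}$ on this interval. Its length is therefore at most $C/T$.
\end{proof}

\paragraph{Separation in one time window.}
Let $\mathcal D$ be the set of $H\in x^{-1}\Z$ such that $|H-H_0|\le1/N$ and $H,H+1/x\in\cH$. Then $cx/N\le\#\mathcal D\le x$. Let $X$ be the number of $H\in\mathcal D$ for which $A_H$ occurs and $\sup_{[\ell,T]}|Y^{H+1/x}-Y^H|>T^{-3}$. Put $\mu=\sum_{H\in\mathcal D}\PP(A_H|\cF_{-N})$. Lemma \ref{lem:trans} gives
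\[
\EE[X|\cF_{-N}]\ge\frac\mu2,\qquad\EE[X^2|\cF_{-N}]\le\mu\Big(1+CT^3\sum_{1\le i\le x}\frac1i\Big)\le CT^4\mu .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:stab}, outside a negligible event,
\begin{equation}\label{eq:window}
\PP(X>0\,|\,\cF_{-N})\ge cT^{-4}\mu\ge x^{-\alpha-2\varepsilon}.
\end{equation}

\paragraph{Conclusion.}
Let $t_i=i(N+T)$ for $1\le i\le n:=\lceil x^{\alpha+3\varepsilon}\rceil$. Let $E_i$ be the event $\{X>0\}$ shifted by $t_i$. It concerns the solutions $Y^{H,t_i}$, and it belongs to $\cF_{t_i+T}=\cF_{t_{i+1}-N}$. By successive conditioning and \eqref{eq:window}, the probability that no $E_i$ occurs is at most $(1-x^{-\alpha-2\varepsilon})^n$ plus the probability of a negligible event.

Hence, outside a negligible event, some $E_i$ occurs, and so does $\Omega_m$ for every $0\le m\le t_n+T+1$. By \eqref{eq:sync}, there are then $H\in\mathcal D$ and $s\in[\ell,x^{\alpha+5\varepsilon}]$ such that $\Delta=Y^{H+1/x}-Y^H$ satisfies $|\Delta_s|\ge T^{-3}/2$. For $t\in[s,s+1]$, Gr\"onwall's lemma applied backwards in time gives $|\Delta_s|\le e^K(|\Delta_t|+C\ell/x)$. So $|\Delta_t|\ge cT^{-3}$ on $[s,s+1]$. We obtain
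\[
\bC_{q,\beta}\ge cT^{-3q}x^{\beta-\alpha-5\varepsilon},\qquad\sup_{H\in\cH}|\partial_HY^H_s|\ge\tfrac12T^{-3}x .
\]
Choose a sequence of admissible values of $x$ that grows at least geometrically. By the Borel--Cantelli lemma, almost surely these bounds hold for all but finitely many of them. Thus $\bC_{q,\beta}=\infty$ if $\beta>\alpha+5\varepsilon$, and the upper limit in (iii) is at least $1/(\alpha+5\varepsilon)$. Letting $\alpha\downarrow\alpha^*$ and $\varepsilon\downarrow0$ completes the proof of Theorem \ref{th:main}. \qed

\subsection{Proof of Proposition \ref{prop:alpha}}

Point (i) follows from \eqref{eq:small}. For the other points, choose $r,\nu>0$ such that $b'\ge\nu$ on $[a-r,a+r]$, and take $H=H_+$.

Assume first that $b(a)=0$. Let $f$ be the trajectory with terminal value $f_n=a$. Then $t\mapsto f_{n-t}-a$ starts at $0$, has drift $-b(a+\cdot)$, and is driven by the two-sided fBm $B^H_{n-t}-B^H_n$. Let $u$ be the stationary OU process of this fBm. The reversed drift is $\nu$-contractive on $[-r,r]$. Extend it affinely outside $[-r,r]$. By \eqref{eq:comp} with $R=0$, the solution for the extended drift is bounded on $[0,n]$ by $C_2\sup_{[0,n]}|u|$, where $C_2=C_2(K,\nu)$. So if $\sup_{[0,n]}|u|\le r/C_2$, then $f$ stays in $[a-r,a+r]$, and $L^H_{0,n}\ge e^{\nu n}$.

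The Gaussian correlation inequality \cite{Royen} states that symmetric closed convex sets are positively correlated under a centred Gaussian measure. It gives
\[
\PP(L^H_{0,n}\ge e^{\nu n})\ge p^n,\qquad p=\PP\Big(\sup_{[0,1]}|U^H|\le r/C_2\Big).
\]
Here $p>0$, because a centred Gaussian measure on $\mathcal C([0,1])$ charges every ball around $0$. Hence $\alpha^*\le\nu^{-1}\log(1/p)<\infty$. For the drift $Ab(\cdot/A)$, the constants $K$ and $\nu$ are unchanged and $r$ becomes $Ar$. Then $1-p\le Ce^{-cA^2}$, which proves (iii).

Finally, let $b(a)\ne0$ and $H\ge\frac12$. The flow of \eqref{eq:sde} is that of the drift $b-b(a)$ driven by $B^H_t+b(a)t$. On $[0,n]$, this noise is obtained by adding $v\dd t$ to $\mathrm dW$, where $v(t)=b(a)t^{1/2-H}\one_{(0,n]}(t)/\Gamma(\frac32-H)$. We have $\|v\|_2^2\le Cn^{2-2H}\le Cn$. The previous case, the Cameron--Martin theorem and the Cauchy--Schwarz inequality give $\PP(L^H_{0,n}\ge e^{\nu n})\ge p^{2n}e^{-Cn}$. So again $\alpha^*<\infty$. \qed

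\appendix
\section{The fractional Ornstein--Uhlenbeck field}\label{app}

Pathwise differentiability of $B^H$ in $H$ is due to Koch and Neuenkirch \cite{KN}. We give a short proof of the stationary version used above.

\begin{lemma}\label{lem:OU}
The field $U$ has a version such that $U$ and $\partial_HU$ are continuous on $\R\times\cH$, and $\EE e^{cG_0^2}<\infty$. Moreover each component of $B^H_1-B^{H'}_1$ has variance at least $c|H-H'|^2$.
\end{lemma}

\begin{proof}
We may take $d=1$. Write $U^H_t=\int k_H(t-s)\dd W_s$. The Fourier transform of $k_H$ is $(\mathrm i\omega)^{1/2-H}/(1+\mathrm i\omega)$, and each derivative in $H$ multiplies it by $-\log(\mathrm i\omega)$. Hence $H\mapsto U^H_t$ is smooth in $L^2(\Omega)$. Plancherel's identity and the bound $|e^{\mathrm i\omega h}-1|^2\le4|\omega h|^{H_-}$ give, for $j=0,1$,
\[
\EE|\partial_H^jU^H_t-\partial_H^jU^{H'}_{t'}|^2\le C\big(|t-t'|^{H_-}+|H-H'|^2\big).
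\]
By Kolmogorov's criterion, both Gaussian fields have continuous versions. The identity $U^{H'}_t-U^H_t=\int_H^{H'}\partial_hU^h_t\dd h$ holds a.s.\ for fixed parameters, and thus for all parameters by continuity. Fernique's theorem gives the bound on $G_0$. Finally,
\[
\EE|B^H_1-B^{H'}_1|^2\ge\frac1{2\pi}\int_2^3\frac{|e^{\mathrm i\omega}-1|^2}{\omega^2}\big|\omega^{1/2-H}-\omega^{1/2-H'}\big|^2\dd\omega\ge c|H-H'|^2 .\qedhere
\]
\end{proof}

\end{document}
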